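# A short proof of the stability criterion for the Parker problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Jiang and S. Jiang showed that a magnetohydrostatic equilibrium of a viscous, non-resistive, compressible fluid in a vertical strip is nonlinearly stable when a discriminant $\Xi$ is negative. We give a short proof with the same hypotheses, norms and decay rate. It uses one linear estimate, proved by a single induction. The decay follows from the undifferentiated energy inequality and interpolation. The same linear estimate gives local existence and, when $\Xi>0$, a stronger form of their instability theorem.

## 1. Statement and background

### 1.1. The problem

In $\Omega=(0,l)\times\mathbb R^2$ consider

$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho v)=0,\qquad M_t+v\cdot\nabla M=M\cdot\nabla v-M\operatorname{div}v,\qquad \operatorname{div}M=0,\\
&\rho(v_t+v\cdot\nabla v)+\nabla\big(P(\rho)+\tfrac\lambda2|M|^2\big)=\mu_1\Delta v+\mu_2\nabla\operatorname{div}v+\lambda M\cdot\nabla M-\rho g(x_3)e_3,
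\end{aligned}\tag{1}
$$

with $v|_{\partial\Omega}=0$. Here $P(\rho)=p_0\rho^\gamma$, $\gamma\ge1$, the constants $p_0,\lambda,\mu_1,\mu_2$ are positive, and $0\le g\in C_c^6(\mathbb R)$. The equilibrium is $(\bar\rho(x_3),0,m(x_3)e_1)$, where, with $\bar P=P(\bar\rho)$,

$$
\bar\rho,m\in C_b^7(\mathbb R),\qquad \inf\bar\rho>0,\qquad \inf m^2>0,\qquad (\bar P+\tfrac\lambda2m^2)'=-g\bar\rho .
$$

Write $w_{\rm v}=(w_2,w_3)$ and $\operatorname{div}_{\rm v}w=\partial_2w_2+\partial_3w_3$. The energy functional and discriminant of [1] are

$$
E(w)=\int_\Omega g\bar\rho'w_3^2+2g\bar\rho\,w_3\operatorname{div}w-\gamma\bar P(\operatorname{div}w)^2-\lambda m^2\big(|\partial_1w_{\rm v}|^2+(\operatorname{div}_{\rm v}w)^2\big),
$$

$$
\Xi=\sup_{w\in H_0^1,\ w_{\rm v}\ne0}\ \frac{E(w)}{\lambda\int_\Omega\big(|\partial_1w_{\rm v}|^2+(\operatorname{div}_{\rm v}w)^2\big)} .
$$

Let $\zeta=y+\eta(y,t)$ be the flow map. Put $u=\eta_t$, $U=(\eta,u)$, $F=I+\nabla\eta$, $J=\det F$ and $\operatorname{cof}F=JF^{-T}$. The first line of (1) propagates, and is solved by, the relations

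$$
\rho\circ\zeta=\bar\rho/J,\qquad M\circ\zeta=mFe_1/J. \tag{2}
$$

By the Piola identity $\operatorname{div}\operatorname{cof}F=0$, the momentum equation becomes

$$
\bar\rho u_t=\operatorname{div}\Big\{\big(\mu_1\nabla uF^{-1}+\mu_2\operatorname{tr}(\nabla uF^{-1})I-\Pi I\big)\operatorname{cof}F+\frac{\lambda m^2}{J}Fe_1\otimes e_1\Big\}-\bar\rho\,g(y_3+\eta_3)e_3, \tag{3}
$$

with $\eta|_{\partial\Omega}=0$ and $\Pi=\bar PJ^{-\gamma}+\frac\lambda2m^2J^{-2}|Fe_1|^2$. This is the *transformed Parker problem* of [1], multiplied by $J$ and left unexpanded.

Data $(\eta_0,u_0)\in H^7\times H^6$ are *compatible* if $\eta_0$, $u_0$, and the values $u_t(0),u_{tt}(0)$ computed from (3) vanish on $\partial\Omega$. Their *size* is $d=\|\eta_0\|_7+\|u_0\|_6$. Here $\|\cdot\|_k$ is the norm of $H^k(\Omega)$, and $H^{-1}=(H_0^1)'$. Set

$$
|w|_k^2=\sum_{2j\le k}\|\partial_t^jw\|_{k-2j}^2,\qquad \mathcal Bw=(w,\partial_1w,\operatorname{div}w),
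$$

$$
\mathcal E=\|\eta\|_7^2+|u|_6^2,\qquad \mathcal D=\|\mathcal B\eta\|_6^2+|u|_7^2,\qquad X(T)^2=\sup_{[0,T]}\mathcal E+\int_0^T\mathcal D\,dt .
$$

The main theorem of [1] is its Theorem 2.1.

**Theorem 1.** *Let $\Xi<0$. For all compatible data of sufficiently small size $d$, problem (3) has a unique solution $(\eta,u)\in C([0,\infty);H^7\times H^6)$, and*

$$
X(\infty)^2+\sup_{t\ge0}\,(1+t)^3\big(\|\eta\|_4^2+\|u\|_3^2+\|u_t\|_1^2\big)\le Cd^2 .
$$

We also prove the other half of the criterion.

**Theorem 2.** *Let $\Xi>0$. There are $w\in C_c^\infty(\Omega)$ and $\varepsilon>0$ with the following property. For every sufficiently small $\delta>0$ there is $t_\delta\le C|\log\delta|$ such that (1), with data $(\bar\rho,\delta w,me_1)$, has a unique solution with $(\rho-\bar\rho,v,M-me_1)\in C([0,t_\delta];H^3)$, and*

$$\|v_3(t_\delta)\|_0\ge\varepsilon .$$

This contains [1, Theorem 2.3], which asserts escape of the whole perturbation in $H^3$ and allows an $O(\delta^2)$ correction of the data. The variants for horizontally periodic domains in [1] are not treated here.

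### 1.2. Previous work and what is new

The linear criterion comes from [2]. Tan and Wang [3] proved nonlinear stability for a uniform field without gravity, using the two-tier energy method of Guo and Tice [4]. The proof in [1] follows that scheme, as does the later work [5] on heat-conducting fluids. I know of no other proof of Theorem 1.

That proof takes fifteen lemmas and four propositions, and omits the proof of local existence. It expands the nonlinearity and derives temporal, tangential, normal and elliptic estimates. These are combined into a Lyapunov functional twice, for $\eta\in H^4$ and for $\eta\in H^7$. The simplifications here are as follows.

1. **The lower tier of estimates is removed.** Interpolation bounds the nonlinearity in $L^2$ by $\|U\|_0\|U\|_6$, so the undifferentiated energy inequality closes. It gives decay like $t^{-6}$, and a second interpolation gives exactly the required $t^{-3}$.
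2. **The upper tier becomes one linear estimate.** Rank $\partial_t^{\alpha_0}\partial_1^{\alpha_1}\partial_2^{\alpha_2}\partial_3^{\alpha_3}$ by $\alpha_0+3\alpha_1+2\alpha_2+2\alpha_3$. The estimate of each derivative then uses only derivatives of lower rank. No elliptic estimates or combined functionals are needed.
3. **The nonlinearity is never computed.** We use only the general form of a Taylor remainder.
4. **Instability needs no growing mode and no corrected data.** In [1, Proposition 6.1] a mode is obtained as the limit of a maximizing sequence. That variational problem is invariant under translation in $x_2$, and I do not see how to justify the compactness used there. Our proof avoids this step.

Several ideas are borrowed. The Lagrangian reduction, the multipliers $u$ and $\eta$, and the damped ODE for normal derivatives are in [1,3]; the last goes back to Matsumura and Nishida [6]. Trading regularity for decay, and using the decay to bound the top norm, is the idea of [4]. Section 6 adapts the virial argument of [7,8] and the bootstrap of [9,10].

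Sections 2–4 prove Theorem 1, with local existence supplied in Section 5.

### 1.3. Conventions and standard facts

Constants never depend on $T$. We write $\omega(r)$ for any quantity that depends only on $r$ and the fixed data and tends to $0$ with $r$. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and $\|w\|_{\bar\rho}^2=\langle\bar\rho w,w\rangle$. Let $A=-\mu_1\Delta-\mu_2\nabla\operatorname{div}$. The *order* of $\partial^\alpha=\partial_t^{\alpha_0}\partial_1^{\alpha_1}\partial_2^{\alpha_2}\partial_3^{\alpha_3}$ is $|\alpha|=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$.

We use the following textbook facts [11,12], and two more stated in Section 5.

* The embedding $H^2\subset L^\infty$, Poincaré's inequality $\|w\|_0\lesssim\|\partial_1w\|_0$ on $H_0^1$, and interpolation: $\|w\|_{(1-\theta)i+\theta k}\lesssim\|w\|_i^{1-\theta}\|w\|_k^\theta$.
* Moser's inequality: if $\phi$ is smooth near $0$ and $\phi(p)=O(|p|^2)$, then $\|\phi(w)\|_k\lesssim\|w\|_{L^\infty}\|w\|_k$ when $\|w\|_{L^\infty}$ is small.
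* If $k\ge1$, $w\in L^2(0,T;H^{k+1})$ and $w_t\in L^2(0,T;H^{k-1})$, then $w\in C([0,T];H^k)$ and
$$
\sup_{[0,T]}\|w\|_k^2\lesssim\|w(0)\|_k^2+\int_0^T\big(\|w\|_{k+1}^2+\|w_t\|_{k-1}^2\big).\tag{4}
$$
(Extend to $\mathbb R^3$ and differentiate the norm.) This also holds for $k=0$ if $w\in L^2(0,T;H_0^1)$, and then $\frac d{dt}\|w\|_{\bar\rho}^2=2\langle\bar\rho w_t,w\rangle$.

## 2. The linear part and the remainder

To first order in $\eta$,

$$
J\simeq1+\operatorname{div}\eta,\qquad \operatorname{cof}F\simeq(1+\operatorname{div}\eta)I-(\nabla\eta)^T,\qquad \Pi\simeq\bar P+\tfrac\lambda2m^2-\gamma\bar P\operatorname{div}\eta-\lambda m^2\operatorname{div}_{\rm v}\eta .
$$

Use $\operatorname{div}(\Pi\operatorname{cof}F)=(\operatorname{cof}F)\nabla\Pi$ and the equilibrium relation. Then (3) reads

$$
\mathcal L\eta:=\bar\rho\eta_{tt}+A\eta_t+L\eta=N(\eta),\qquad N=\operatorname{div}Q+G,\tag{5}
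$$

where

$$
L\eta=-\nabla\big(\gamma\bar P\operatorname{div}\eta+\lambda m^2\operatorname{div}_{\rm v}\eta-g\bar\rho\eta_3\big)-\lambda m^2\partial_1(\partial_1\eta-e_1\operatorname{div}\eta)-g\operatorname{div}(\bar\rho\eta)e_3. \tag{6}
$$

Here $Q$ is the Taylor remainder of the braces in (3). It is a finite sum of terms $c(y_3)\phi(\nabla U)$, with $c\in C_b^7$, $\phi$ smooth near $0$, and $\phi(p)=O(|p|^2)$. The gravitational remainder is

$$
G=-\bar\rho\,\Gamma(y_3,\eta_3)e_3,\qquad \Gamma(s,z)=g(s+z)-g(s)-g'(s)z .
$$

### 2.1. The basic energy inequality

For $w,z\in H_0^1$, integration by parts gives

$$
\begin{aligned}
\langle Lw,z\rangle=\int_\Omega\ &\gamma\bar P\operatorname{div}w\operatorname{div}z+\lambda m^2(\partial_1w_{\rm v}\cdot\partial_1z_{\rm v}+\operatorname{div}_{\rm v}w\operatorname{div}_{\rm v}z)\\
&-g\bar\rho(w_3\operatorname{div}z+z_3\operatorname{div}w)-g\bar\rho'w_3z_3 .
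\end{aligned}
$$

Thus $\langle Lw,w\rangle=-E(w)$. Since $\operatorname{div}_{\rm v}w=\operatorname{div}w-\partial_1w_1$, we have $L=\mathcal B^*S(y_3)\mathcal B$ for a symmetric matrix $S\in C_b^6$. The same identity, with Young's and Poincaré's inequalities, gives $c>0$ and $\kappa\ge0$ such that

$$
\langle Lw,w\rangle+\kappa\|w_3\|_0^2\ge c\|\mathcal Bw\|_0^2\qquad(w\in H_0^1).\tag{7}
$$

**If $\Xi<0$ we take $\kappa=0$.** This is possible because then $\|w_3\|_0^2\lesssim\|\partial_1w_3\|_0^2\lesssim\langle Lw,w\rangle$.

An *energy solution* of $\mathcal Lw=h$ is a solution with $w\in H^1(0,T;H_0^1)$ and $w_{tt}\in L^2(0,T;H^{-1})$. For a small fixed $\nu>0$, Poincaré's inequality shows that

$$
\Phi(w):=\tfrac12\|w_t\|_{\bar\rho}^2+\tfrac12\langle(L+\kappa+\nu A)w,w\rangle+\nu\langle\bar\rho w_t,w\rangle\ \approx\ \|w\|_1^2+\|w_t\|_0^2 .
$$

Testing the equation with $w_t+\nu w$ gives

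$$
\frac d{dt}\Phi(w)+c\big(\|w_t\|_1^2+\|\mathcal Bw\|_0^2\big)\le\langle h+\kappa w,\ w_t+\nu w\rangle.\tag{8}
$$

### 2.2. The remainder

Let $\mathbb X_T$ be the Hilbert space of $\eta\in H^1(0,T;H^7\cap H_0^1)$ such that $\partial_t^ju\in L^2(0,T;H^{7-2j})$ for $j\le4$. For such $\eta$, (4) gives $\partial_t^ju\in C([0,T];H^{6-2j})$ for $j\le3$. We measure forcing terms by

$$[f]^2=|f|_5^2+\|\partial_t^3f\|_{-1}^2 .$$

Note that $\|\partial^\alpha f\|_{-1}\lesssim[f]$ for $|\alpha|\le6$.

**Lemma 3.** *Let $\eta\in\mathbb X_T$ satisfy $\mathcal E\le r^2$, with $r$ small. Then, at almost every time,*

$$
[N]\le\omega(r)\sqrt{\mathcal D},\qquad \|N\|_5\lesssim\big(\omega(r)+\sqrt{\mathcal D}\big)\|U\|_3,\qquad \|N\|_1\lesssim\|U\|_3^2.\tag{9}
$$

*Proof.* By definition, $|U|_6\lesssim\min(r,\sqrt{\mathcal D})$ and $|U|_7\lesssim r+\sqrt{\mathcal D}$.

A derivative of $Q$ of order at most $6$ is bounded by a sum of products of two or more factors $|\partial^\beta\nabla U|$, with $\sum|\beta|\le6$. All factors but one have $|\beta|\le3$, so their $L^\infty$ norms are $\lesssim|U|_6$. Hence

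$$[\operatorname{div}Q]\lesssim|Q|_6\lesssim|U|_6|U|_7\lesssim r\sqrt{\mathcal D}.$$

Moser's inequality gives $\|\operatorname{div}Q\|_k\lesssim\|U\|_3\|U\|_{k+2}$ for $k=1,5$. So $\operatorname{div}Q$ satisfies all three bounds.

Since $g\in C_c^6$, we have $\partial_s^5\Gamma=o(|z|)$ uniformly in $s$. For $k\le4$ we have $\partial_s^k\Gamma=O(z^2)$ and $\partial_s^k\partial_z\Gamma=O(|z|)$. In particular $\|G\|_1\lesssim\|\eta\|_2^2$.

Each derivative of $G$ occurring in $[G]$ is bounded by $\omega(r)|\eta|$ plus products of two or more factors $|\partial^\beta\eta|$, with $\sum|\beta|\le6$. One factor has order at most $3$, so its $L^2$ norm is $\lesssim\|U\|_3$. Every factor has order at most $5$ or is $|u_{tt}|$, so its $L^\infty$ norm is $\lesssim r$. Thus $[G]\le\omega(r)\|U\|_3$, which gives the other two bounds. ∎

## 3. The linear estimate

The following estimate holds for either sign of $\Xi$.

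**Proposition 4.** *If $\eta\in\mathbb X_T$ and $\mathcal L\eta=f$, then*

$$
X(T)^2\lesssim R:=\mathcal E(0)+\int_0^T\big([f]^2+\|f\|_5\|\eta\|_7+\kappa\|\eta\|_6^2\big)\,dt .
$$

*Proof.* Call a function $h$ *controlled* if $\int_0^T\|h\|_0^2\lesssim R$. Put $W=(\mathcal B\eta,u,\nabla u)$. We claim that for every $|\alpha|\le6$,

$$
\partial^\alpha W\text{ is controlled}\qquad\text{and}\qquad\sup_{[0,T]}\|\partial^\alpha\eta\|_1^2\lesssim R.\tag{10}
$$

We induct on the rank $n(\alpha)=\alpha_0+3\alpha_1+2\alpha_2+2\alpha_3$. Fix $\alpha$ and assume (10) for all multi-indices of order at most $6$ and smaller rank. For $\alpha=0$ nothing is assumed. First observe that

$$
\partial^\beta u_t\text{ is controlled if }|\beta|\le5\text{ and }n(\beta)\le n(\alpha)-2.\tag{11}
$$

Indeed, $\partial^\beta u_t$ is part of some $\partial^{\beta'}W$ with $|\beta'|\le6$ and $n(\beta')\le n(\beta)+1$. If $\partial^\beta$ contains a spatial derivative, absorb it into the entry $\nabla u$ of $W$. Otherwise $|\beta|\le4$, and we use the entry $u$.

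**Case $\alpha_1=0$.** The function $w=\partial^\alpha\eta$ vanishes on $\partial\Omega$ and is an energy solution of

$$
\mathcal Lw=\partial^\alpha f-[\partial^\alpha,\bar\rho]u_t-\mathcal B^*[\partial^\alpha,S]\mathcal B\eta .
$$

The commutator $[\partial^\alpha,\bar\rho]u_t$ is controlled by (11), and $[\partial^\alpha,S]\mathcal B\eta$ is controlled by induction. Moreover, $\kappa w$ is controlled and $\int_0^T|\langle\partial^\alpha f,w\rangle|\lesssim R$, for the following reasons.

* If $\alpha_0=0$, then $\|w\|_0\le\|\eta\|_6$ and $|\langle\partial^\alpha f,w\rangle|\lesssim\|f\|_5\|\eta\|_7$.
* If $\alpha_0\ge1$, then $(w,\nabla w)$ is a derivative of $(u,\nabla u)$ of smaller rank, hence controlled. Also $|\langle\partial^\alpha f,w\rangle|\lesssim[f]\|w\|_1$.

So the right side of (8) is at most

$$
\nu|\langle\partial^\alpha f,w\rangle|+C\big([f]+\|b\|_0\big)\big(\|w_t\|_1+\|\mathcal Bw\|_0\big)
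$$

with $b$ controlled. Since $\Phi(w)|_{t=0}\lesssim\mathcal E(0)$, Young's inequality and integration give (10). They also give $\sup\|\partial^\alpha u\|_0^2\lesssim R$.

**Case $\partial^\alpha=\partial_1\partial^\beta$.** Write $\equiv$ for equality modulo linear combinations of entries of $W,\partial_2W,\partial_3W$ with coefficients in $C_b^5(\mathbb R)$. By induction, $\partial^\beta$ of any such combination is controlled, because $\partial_2$ and $\partial_3$ have smaller rank than $\partial_1$.

We have $\partial_1\operatorname{div}\eta\equiv\partial_1^2\eta_1$. The definition of $A$ and (6) therefore give

$$
Au\equiv-\operatorname{diag}(\mu_1+\mu_2,\mu_1,\mu_1)\,\partial_1^2u,\qquad L\eta\equiv-\operatorname{diag}(\gamma\bar P,\lambda m^2,\lambda m^2)\,\partial_1^2\eta .
$$

Divide the equation by the first diagonal matrix and apply $\partial^\beta$. Then $z=\partial^\beta\partial_1^2\eta$ satisfies

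$$
z_t+Kz=h,\qquad K=\operatorname{diag}\Big(\frac{\gamma\bar P}{\mu_1+\mu_2},\frac{\lambda m^2}{\mu_1},\frac{\lambda m^2}{\mu_1}\Big)\ge cI .
$$

Here $h$ is controlled. Besides the combinations just discussed, it contains $\partial^\beta f$, the term $\partial^\beta(\bar\rho u_t)$ covered by (11), and $[\partial^\beta,K]\partial_1(\partial_1\eta)$. The last involves only derivatives of $W$ of smaller rank.

Testing with $z$ shows that $\sup\|z\|_0^2\lesssim R$ and that $z$ is controlled. Hence $z_t=h-Kz$ is controlled too. Each entry of $\partial_1W$ is $\equiv0$ or $\equiv$ an entry of $(\partial_1^2\eta,\partial_1^2u)$, so $\partial^\alpha W$ is controlled. Finally,

$$
\|\partial^\alpha\eta\|_1\lesssim\|z\|_0+\|\partial^\beta\eta\|_1+\|\partial_2\partial^\beta\eta\|_1+\|\partial_3\partial^\beta\eta\|_1\lesssim\sqrt R .
$$

This completes the induction.

By (10), $\sup\|\eta\|_7^2+\int_0^T\mathcal D\lesssim R$. Then (4) bounds $\sup\|\partial_t^ju\|_{6-2j}^2$ for $j\le2$. The first case, with $\partial^\alpha=\partial_t^3$, bounds $\sup\|\partial_t^3u\|_0^2$. ∎

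## 4. Proof of Theorem 1

We use the following local result, proved in Section 5 for either sign of $\Xi$.

**Lemma 5.** *Compatible data of small size $d$ generate a solution $\eta\in\mathbb X_1$ of (3) with $X(1)\lesssim d$. A solution in $\mathbb X_T$ with $X(T)$ small extends to $\mathbb X_{T+1}$, with $X(T+1)\lesssim X(T)$. It is the only solution with its data in the class $U\in C([0,T];H_0^1\cap W^{1,\infty})$.*

Let $\Xi<0$, so that $\kappa=0$. Let $\eta\in\mathbb X_T$ solve (3), with $0<X:=X(T)\le r$ and $r$ small.

**Decay.** By (9) and interpolation,

$$\|N\|_0\lesssim\|U\|_3^2\lesssim\|U\|_0\|U\|_6\lesssim r\|U\|_0 .$$

For small $r$, inequality (8) for $\Phi=\Phi(\eta)$ therefore gives $\Phi'\le-c\|U\|_0^2$. Interpolating $H^1$ between $L^2$ and $H^7$ gives $\Phi\lesssim\|U\|_0^{12/7}X^{2/7}$. So $Y=\Phi/X^2$ satisfies $Y'\le-cY^{7/6}$ and $Y(0)\lesssim1$. It follows that

$$\|\eta\|_1^2+\|u\|_0^2\lesssim X^2(1+t)^{-6}.$$

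By (5) and (9), $\|u_t\|_1\lesssim\|U\|_3$. Interpolating once more,

$$
\|\eta\|_4^2+\|u\|_3^2+\|u_t\|_1^2\lesssim\|\eta\|_1\|\eta\|_7+\|u\|_0\|u\|_6\lesssim X^2(1+t)^{-3}.\tag{12}
$$

**Boundedness.** Insert (9) and (12) into Proposition 4 and use the Cauchy–Schwarz inequality:

$$
X^2\lesssim\mathcal E(0)+\omega(r)X^2+X^2\int_0^T\big(\omega(r)+\sqrt{\mathcal D}\big)(1+t)^{-3/2}dt\lesssim d^2+\omega(r)X^2 .
$$

Hence there are fixed $r,C_0>0$ such that $X(T)\le r$ implies $X(T)\le C_0d$.

**Conclusion.** For small $d$, Lemma 5 gives a solution with $X(1)\le r$. If $X(n)\le r$, then $X(n)\le C_0d$, so the solution extends with $X(n+1)\le CC_0d\le r$. By induction it is global and $X(\infty)\le C_0d$. Together with (12) and the uniqueness in Lemma 5, this proves Theorem 1. ∎

**Return to Eulerian variables.** The Eulerian version, [1, Theorem 2.2], follows by a change of variables. Extended by zero, a small $\eta$ is a contraction of $\mathbb R^3$, so $\zeta$ is a diffeomorphism of $\bar\Omega$. Then (2) and $v=u\circ\zeta^{-1}$ define a solution of (1). Since $\partial_t^ju=((\partial_t+v\cdot\nabla)^jv)\circ\zeta$, the conditions $\partial_t^jv(0)|_{\partial\Omega}=0$ for $j\le2$ imply the corresponding conditions on $u$.

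Put $Z=(\rho-\bar\rho,M-me_1)$. The chain rule gives $\|Z\|_k+|v|_k\lesssim\|\eta\|_{k+1}+|u|_k$ for $k=3,6$. Therefore

$$\|Z\|_6^2+|v|_6^2+(1+t)^3\big(\|Z\|_3^2+|v|_3^2\big)\lesssim d^2 .$$

Conversely, a solution of (1) with the same data and $(Z,v)\in C([0,T];H^3)$ has a $C^1$ flow. This flow solves (3) in the uniqueness class of Lemma 5, so the Eulerian solution is unique.

## 5. Local existence: proof of Lemma 5

We use two classical linear facts.

* For data in $H_0^1\times L^2$ and $h\in L^2(0,T;H^{-1})$, the equation $\mathcal Lw=h$ has a unique energy solution. This is Galerkin's method with (8); see [13, Ch. XVIII, §5].
* For $k\ge-1$, the Lamé operator $A:H^{k+2}\cap H_0^1\to H^k$ is an isomorphism. This is the Lax–Milgram theorem with difference quotients on a flat boundary.

The iteration is the usual one, bounded in a high norm and contracting in a low norm [11, Ch. 2].

**Initial derivatives.** The product count in Lemma 3 also gives

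$$\|\partial_t^jN\|_{4-2j}\lesssim\sum_{i\le j}\|\partial_t^iU\|_{6-2i}\qquad(j=0,1,2)$$

whenever the right side is small. Starting from $\eta_0$ and $\eta_1=u_0$, equation (5) successively determines the values $f_j$ of $\partial_t^jN$ and $\eta_{j+2}$ of $\partial_t^{j+2}\eta$ at $t=0$. They satisfy

$$
\bar\rho\eta_{j+2}+A\eta_{j+1}+L\eta_j=f_j,\qquad\|f_j\|_{4-2j}+\|\eta_{j+2}\|_{4-2j}\lesssim d\qquad(j\le2).\tag{13}
$$

Compatibility says that $\eta_0,\dots,\eta_3\in H_0^1$.

Call $f$ *admissible* if $[f]\in L^2(0,1)$ and $\partial_t^jf(0)=f_j$ for $j\le2$. To construct one, extend the $f_j$ boundedly to $\mathbb R^3$, take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and set

$$\widehat{f^0}(t,\xi)=\chi\big(t(1+|\xi|^2)\big)\sum_{j\le2}\frac{t^j}{j!}\hat f_j(\xi).$$

Plancherel's theorem and rescaling in $t$ give $\int_0^1[f^0]^2\lesssim d^2$.

**The linear problem.** Let $f$ be admissible. Let $w$ be the energy solution of $\mathcal Lw=\partial_t^3f$ with data $(\eta_3,\eta_4)$. Define $\eta$ by $\partial_t^3\eta=w$ and $\partial_t^j\eta(0)=\eta_j$ for $j\le2$. Then $\eta\in H^4(0,1;H_0^1)$, and (13) gives $\mathcal L\eta=f$.

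For $j=2,1,0$ in turn, $z=\partial_t^j\eta$ solves the ODE

$$z_t+A^{-1}Lz=A^{-1}\big(\partial_t^jf-\bar\rho\,\partial_t^{j+1}u\big).$$

The operator $A^{-1}L$ is bounded on $H^k\cap H_0^1$ for $1\le k\le7$. The initial value lies in $H^{7-2j}\cap H_0^1$. By the preceding step, the right side is square integrable with values in that space. Hence $z\in H^1(0,1;H^{7-2j})$, and so $\eta\in\mathbb X_1$. Proposition 4 and Gronwall's inequality give

$$X(1)^2\lesssim d^2+\int_0^1[f]^2.\tag{14}$$

**Iteration.** Solve $\mathcal L\eta^0=f^0$ and $\mathcal L\eta^{n+1}=N(\eta^n)$ with the given data. Each iterate has initial derivatives $\eta_0,\dots,\eta_4$, so $N(\eta^n)$ has initial derivatives $f_0,f_1,f_2$. For small $d$, induction using (9) and (14) shows that each $N(\eta^n)$ is admissible and that all iterates satisfy $X(1)\le Cd$.

If $U$ and $\tilde U$ have $W^{1,\infty}$ norm at most $r$, the mean value theorem gives

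$$\|N(\eta)-N(\tilde\eta)\|_{-1}\lesssim r\|U-\tilde U\|_1 .$$

For an energy solution with zero data on an interval of length at most $1$, (8) and Gronwall's inequality give

$$\|(w,w_t)\|_{L^2_tH^1}\lesssim\|\mathcal Lw\|_{L^2_tH^{-1}}.$$

Thus $U^n$ is Cauchy in $L^2(0,1;H^1)$, and its limit solves (5). The iterates are bounded in $\mathbb X_1$, since the equation bounds $\partial_t^4u^n$. By weak compactness and lower semicontinuity, the limit lies in $\mathbb X_1$, has the given data, and satisfies $X(1)\le Cd$.

**Uniqueness and extension.** Suppose that a second solution agrees with a small one up to some time. By continuity it stays small in $W^{1,\infty}$ slightly longer. The last two inequalities then show that the solutions agree slightly longer. This proves uniqueness.

The values at time $T$ of a solution in $\mathbb X_T$ are compatible data of size at most $2X(T)$, so we can restart from them. The derivatives $\partial_t^j\eta$, $j\le4$, match at $T$ because the equation determines them. The joined solution therefore lies in $\mathbb X_{T+1}$. ∎

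## 6. Proof of Theorem 2

Let $\Xi>0$. Put $\|U\|_*^2=\|\eta\|_1^2+\|u\|_0^2$ and

$$
q_s(w)=s^2\|w\|_{\bar\rho}^2+s\langle Aw,w\rangle+\langle Lw,w\rangle,\qquad\Lambda=\sup\{s>0:\ q_s(w)<0\text{ for some }w\in H_0^1\}.
$$

Then $\Lambda>0$ because $\Xi>0$, and $\Lambda<\infty$ by (7).

For an energy solution of $\mathcal L\eta=h$, put $z=u-s\eta$ and $\Psi_s=\|z\|_{\bar\rho}^2+q_s(\eta)$. Testing with $z$ gives

$$
\Psi_s'-2s\Psi_s+2\langle Az,z\rangle+4s\|z\|_{\bar\rho}^2=2\langle h,z\rangle.\tag{15}
$$

For $s>\Lambda$ we have $q_s(w)\ge(s-\Lambda)\langle Aw,w\rangle$, so $\Psi_s\approx\|U\|_*^2$. Solutions with zero data therefore satisfy

$$
\|U(t)\|_*\le C_s\int_0^te^{s(t-\tau)}\|h(\tau)\|_0\,d\tau\qquad(s>\Lambda).\tag{16}
$$

### Step 1. Negative energy forces growth

*Suppose $\mathcal L\eta=0$, $\sigma>0$ and $\Psi_\sigma(t_0)<0$. Then $a(t)=\|U(t)\|_*$ is positive and, with constants depending on this solution,*

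$$
a(\tau)\lesssim e^{-\sigma(t-\tau)}a(t)\quad(0\le\tau\le t),\qquad a(t)\lesssim\|\eta_3(t)\|_0\quad(t\ge t_0).\tag{17}
$$

By (15), $e^{-2\sigma t}\Psi_\sigma\le-c<0$ for $t\ge t_0$. Together with (7), this gives the second inequality. By uniqueness, it also shows that $a$ never vanishes.

The virial $V=\langle\bar\rho u,\eta\rangle+\frac12\langle A\eta,\eta\rangle$ satisfies $V'=\|u\|_{\bar\rho}^2-\langle L\eta,\eta\rangle$. Hence

$$V'-2\sigma V=2\|u-\sigma\eta\|_{\bar\rho}^2-\Psi_\sigma\ge ce^{2\sigma t}\qquad(t\ge t_0).$$

So $e^{-2\sigma t}V$ is increasing and at least $1$ on some $[t_1,\infty)$ with $t_1\ge t_0$. Since $\frac d{dt}\|\eta\|_{\bar\rho}^2\le2V$, we get $\|\eta\|_{\bar\rho}^2\le C+V/\sigma\lesssim V$ there. Thus $V\lesssim a^2\lesssim\|\eta\|_0^2\lesssim V$ on $[t_1,\infty)$. This proves the first inequality for $\tau\ge t_1$. It extends to all $\tau$ because $a$ is positive and continuous on $[0,t_1]$.

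### Step 2. Choice of the initial velocity

Fix $\sigma\in(\Lambda/2,\Lambda)$. Let $\eta^w$ solve $\mathcal L\eta=0$ with data $(0,w)$. *We claim that, for some $w\in C_c^\infty(\Omega)$, $\Psi_\sigma$ becomes negative along $\eta^w$.*

Choose $\sigma'\in(\sigma,\Lambda)$ and $\varphi\in C_c^\infty(\Omega)$ with $q_{\sigma'}(\varphi)<0$. Put $\psi=\bar\rho^{-1}L\varphi$. The solution with data $(\varphi,\sigma'\varphi)$ is

$$\varphi+\sigma'\eta^\varphi(t)-\int_0^t\eta^\psi(\tau)\,d\tau .$$

It has $\Psi_{\sigma'}(0)<0$, so by Step 1 its $L^2$ norm is at least $ce^{\sigma't}$.

On the other hand, suppose $\Psi_\sigma\ge0$ for all time along $\eta^w$. Then (15) gives $(e^{-\sigma t}\eta^w)_t\in L^2(0,\infty;L^2)$, so $\|\eta^w(t)\|_0\lesssim t^{1/2}e^{\sigma t}$. This cannot hold for both $w=\varphi$ and $w=\psi$. For one of them, therefore, $\Psi_\sigma(t_0)<0$ at some $t_0$. This condition is open in $w\in L^2$, so we may take $w\in C_c^\infty(\Omega)$.

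Fix this $w$, and write $U^w=(\eta^w,u^w)$ and $a=\|U^w\|_*$. By (17), $a\gtrsim e^{\sigma t}$ and $\int_0^ta^2\lesssim a(t)^2$.

### Step 3. The nonlinear solution follows the linear one

The data $(0,\delta w)$ vanish near $\partial\Omega$, so they are compatible. By (2) they correspond to $(\bar\rho,\delta w,me_1)$.

Let $\theta>0$ be small, to be fixed independently of $\delta$. For $\delta<\theta/a(0)$, let $T_\delta$ be the first time at which $\delta a=\theta$. Then $T_\delta\lesssim|\log\delta|$, and $T_\delta\to\infty$ as $\delta\to0$.

Suppose the solution of (3) lies in $\mathbb X_T$, with $T\le T_\delta$ and $X(T)\le r$. Put

$$p=p(T)=\sup_{t\le T}\frac{X(t)}{\delta a(t)} .$$

By (9), $\|N\|_0\lesssim p^2\delta^2a^2$. Apply (16) with $\Lambda<s<2\sigma$ and use (17):

$$
\|U(t)-\delta U^w(t)\|_*\lesssim p^2\delta^2a(t)^2\le\theta p^2\,\delta a(t).\tag{18}
$$

Next use Proposition 4, with $\|N\|_5\le[N]\le\omega(r)\sqrt{\mathcal D}$ and $\kappa\|\eta\|_6^2\le r\|\eta\|_7^2+C_r\|\eta\|_0^2$. It gives

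$$
X(t)^2\le C\delta^2+\omega(r)\Big(X(t)^2+\int_0^tX^2\Big)+C_r\int_0^t\|\eta\|_0^2 .
$$

Divide by $\delta^2a(t)^2$ and use (18) to obtain

$$p^2\le C+\omega(r)p^2+C_r(1+\theta p^2)^2 .$$

Fix $r$ small. Then $p\le C_1(1+\theta p^2)$ and $p(0)\le C_1$, with $C_1$ independent of $\delta,\theta,T$. If $4C_1^2\theta<1$, the value $p=2C_1$ is excluded. By continuity $p<2C_1$, and so $X(T)\le2C_1\theta$.

For small $\theta$, Lemma 5 now continues the solution in unit steps up to $T_\delta$, with $X\le r$ throughout. By (18),

$$\|U-\delta U^w\|_*\le C\theta^2\quad\text{on }[0,T_\delta].$$

### Step 4. Escape

For small $\delta$, (17) gives $\delta\|\eta_3^w(T_\delta)\|_0\ge c\theta$. It also gives $\ell>0$, independent of $\delta$ and $\theta$, such that $\delta a(T_\delta-\ell)\le c\theta/2$. Hence

$$\delta\int_{T_\delta-\ell}^{T_\delta}\|u_3^w\|_0\,dt\ge\frac{c\theta}2 .$$

Fix $\theta$ sufficiently small. Then at some $t_\delta\in[T_\delta-\ell,T_\delta]$,

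$$\|u_3(t_\delta)\|_0\ge\frac{c\theta}{2\ell}-C\theta^2\ge\frac{c\theta}{4\ell}.$$

Return to Eulerian variables as in Section 4. Since $J\approx1$, we have $\|v_3\|_0\approx\|u_3\|_0$. This proves Theorem 2. ∎
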